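\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\ifhmode\unskip\nobreak\fi\hbox{\hskip10pt\vrule width4pt
height6pt depth1.5pt\hskip1pt}\par\vspace{2ex}}

\begin{document}

\title{A short proof of the holomorphicity of\\ real Kaehler submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
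De Carvalho, Chion and Dajczer proved that a Kaehler manifold
isometrically immersed in Euclidean space with codimension $p\leq 11$
and small complex $s$-nullities is a holomorphic submanifold. We give a
short and self-contained proof, in which one dimension count for
polynomials replaces the case analysis of flat bilinear forms. We also
show that the theorem fails for $p=12$, which answers a question of
those authors.
\end{abstract}

In this note $f\colon M^{2n}\to\R^{2n+p}$ is a \emph{real Kaehler
submanifold}, that is, an isometric immersion of a connected Kaehler
manifold $(M^{2n},J)$, $n\geq 2$, that maps no open subset into an
affine hyperplane. It is \emph{holomorphic} if $f_*J=\tilde Jf_*$ for a
constant orthogonal complex structure $\tilde J$ on $\R^{2n+p}$. Dajczer
and Rodr\'{\i}guez \cite{DR} showed that type number at least three
forces $f$ to be holomorphic. De Carvalho, Chion and Dajczer \cite{CCD}
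reached that conclusion from bounds on a complex version of the
$s$-nullities of do Carmo and Dajczer \cite{dCD}, which we now recall.

Let $\a$ be the second fundamental form of $f$. For a subspace $U$ of the
normal space $N_fM(x)$, write $\a_U$ for the $U$-component of $\a$ and
$\N(\a_U)\subset T_xM$ for its kernel. The \emph{complex $s$-nullity} at
$x$ is
$$
\nu^c_s(x)=\max_{\dim U=s}\dim\big(\N(\a_U)\cap J\N(\a_U)\big).
$$
Both results of \cite{CCD} are proved under the hypothesis
\be\label{hyp}
\nu^c_s(x)<2(n-s)\;\;\mbox{for all}\;\;x\in M^{2n}\;\;\mbox{and}\;\;
1\leq s\leq p.
\ee

\begin{theorem}\po\label{minimal}
A real Kaehler submanifold $f\colon M^{2n}\to\R^{2n+p}$ that satisfies
\eqref{hyp} is minimal.
\end{theorem}

\begin{theorem}\po\label{main}
If a real Kaehler submanifold $f\colon M^{2n}\to\R^{2n+p}$ satisfies
\eqref{hyp} and $p\leq 11$, then $p$ is even and $f$ is holomorphic.
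\end{theorem}

The difficulty in Theorem \ref{main} is an estimate for the kernel of a
flat symmetric bilinear form, stated below in complex terms as
Proposition \ref{estimate}. In \cite{CCD} it is obtained by going through
the possible values of two numerical invariants of the form. The later
proof of a refined estimate by Chion and Dajczer \cite{CD2} also goes
case by case.

The same estimate has appeared in commutative algebra. A flat symmetric
form determines a quartic polynomial, and the estimate says that if the
second derivatives of a quartic span a space of dimension $m\leq 11$, then
its first derivatives span a space of dimension at most $m$. In this form
it is essentially the theorem of Migliore and Zanello \cite{MZ} that
Stanley's $(1,13,12,13,1)$ is the smallest nonunimodal Gorenstein
$h$-vector. Their proof builds on earlier work for the smaller values. It
uses theorems of Macaulay, Green and Gotzmann and two further results on
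Hilbert functions, and ends with three cases.

Our proof uses only linear algebra and differentiation, and has no cases.
If the estimate fails, a symplectic argument shows that every plane of
directions annihilates some first derivative of the quartic. A dimension
count, Lemma \ref{count}, shows that for a generic plane this derivative
is the cube of a linear form. The same count, applied to the squares of
these linear forms, gives two mutually orthogonal subspaces of dimension
six. This is where the number $12$ comes from.

Lemma \ref{count} is in the spirit of Green's restriction theorem
\cite{Gr}, and the cubes correspond to the projective plane that occurs
in the argument of \cite{MZ}. The remaining ingredients are known ideas,
which we prove in full. The device of differentiating a kernel of minimal
dimension is due to Moore \cite{Mo}. The complexified second fundamental
form was used in \cite{FHZ}, \cite{YZ} and \cite{CG}. The proof of Theorem
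\ref{minimal} and the reduction to the estimate follow \cite{CCD}, in
complex notation. The final permutation of five indices goes back to
Nomizu \cite{No}; see also \cite{CD1}.

It is shown in \cite{CCD}, starting from an example of Dajczer and Florit
\cite{DF}, that the algebraic estimate is false for $p=12$. Whether
Theorem \ref{main} itself needs the bound on $p$ was left open there.
Stanley's quartic \cite{St} shows that it does.

\begin{theorem}\po\label{sharp}
There is a real Kaehler submanifold $f\colon M^{26}\to\R^{38}$ that
satisfies \eqref{hyp} and is not holomorphic on any open subset.
\end{theorem}

\section{The proofs}

We extend $\a$, $f_*$ and the inner products complex bilinearly or
linearly, and write $U^\C=U\otimes\C$. Dimensions of complex spaces are
complex dimensions. A subspace is \emph{isotropic} if the bilinear form
vanishes on it. We use twice the following elementary fact.
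\begin{itemize}
\item[$(*)$] If $A_t$ is a smooth family of linear maps whose rank is
maximal at $t=0$, then the rank is constant near $t=0$. Hence each
$v\in\ker A_0$ extends to a smooth curve $v_t\in\ker A_t$.
\end{itemize}

Fix $x\in M^{2n}$ and let $V$ be the space of tangent vectors of type
$(1,0)$, so that $T_xM^\C=V\oplus\bar V$. The Kaehler identity
$R(JX,JY)=R(X,Y)$ gives $R(a,b)=0$ for $a,b\in V$. By the Gauss equation,
\be\label{gauss}
\<\a(a,X),\a(b,Y)\>=\<\a(a,Y),\a(b,X)\>
\ee
for all $a,b\in V$ and $X,Y\in T_xM^\C$. Given a subspace
$U\subset N_fM(x)$, set
$$
K(U)=\{a\in V:\a_U(a,X)=0\;\;\mbox{for all}\;\;X\in T_xM^\C\}.
$$
The map $X\mapsto X-iJX$ takes $\N(\a_U)\cap J\N(\a_U)$ onto $K(U)$.
Therefore \eqref{hyp} holds at $x$ if and only if
\be\label{hyp2}
\codim_V K(U)>\dim U\;\;\mbox{for every subspace}\;\;
0\neq U\subset N_fM(x).
\ee

\noindent\emph{Proof of Theorem \ref{minimal}:} The span of
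$\a(V,\bar V)$ is invariant under conjugation, so it is $U^\C$ for some
$U\subset N_fM(x)$. Choose $e\in\bar V$ for which
$\a(\,\cdot\,,e)\colon V\to U^\C$ has maximal rank. The kernel of this map
has codimension at most $\dim U$. We show that it lies in $K(U)$.

Let $\a(a,e)=0$. By $(*)$ there is a curve $a_t\in V$ with $a_0=a$ and
$\a(a_t,e+t\bar a)=0$. Its derivative $a'$ at $t=0$ satisfies
$\a(a,\bar a)=-\a(a',e)$. Since $\a(a,\bar a)$ is real, \eqref{gauss} gives
$$
\|\a(a,\bar a)\|^2=-\<\a(a,\bar a),\a(a',e)\>
=-\<\a(a,e),\a(a',\bar a)\>=0.
$$
Using \eqref{gauss} twice more, for $b,c\in V$ and $X\in T_xM^\C$ we get
\begin{align*}
\|\a(a,\bar c)\|^2=\<\a(a,\bar c),\a(c,\bar a)\>
&=\<\a(a,\bar a),\a(c,\bar c)\>=0,\\
\<\a(a,X),\a(b,\bar c)\>&=\<\a(a,\bar c),\a(b,X)\>=0.
\end{align*}
Thus $a\in K(U)$. Now \eqref{hyp2} forces $U=0$, that is,
\be\label{pluri}
\a(V,\bar V)=0.
\ee
In particular, $\a(X,X)+\a(JX,JX)=0$ for $X\in T_xM$, and $f$ is
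minimal.\qed

In the next two statements $V$ is any complex vector space of finite
dimension. Let $P$ be a vector space of homogeneous polynomials of degree
$d$ on $V$. For a plane $E\subset V$, that is, a subspace of dimension
two, set
$$
P_E=\{g\in P:\partial_Xg=0\;\;\mbox{for all}\;\;X\in E\}.
$$
Call $E$ \emph{regular for $P$} if $\dim P_E$ is minimal. If $X,Y$ span
$E$, then $P_E$ is the kernel of $g\mapsto(\partial_Xg,\partial_Yg)$, a map
that depends linearly on $(X,Y)$. Hence the regular planes form an open
dense subset of the Grassmannian.

Let $h_j(g)$ be the dimension of the span of the derivatives of order $j$
of $g$. By polarization, that space is spanned by the $\partial_v^jg$ with
$v\in V$. If $g\neq 0$, then $h_j(g)\geq 1$ for $0\leq j\leq d$.

\begin{lemma}\po\label{count}
If $E$ is regular for $P$ and $g\in P_E$, then
$$
\dim P\geq\sum_{j=0}^d(j+1)\,h_j(g).
$$
\end{lemma}

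\proof Split $V=E\oplus V'$ and write points as $u+w$ accordingly, so that
$g(u+w)=g(w)$. Given $\phi\in E^*$ and $v\in V'$, consider the planes
$E_t=\{u+t\phi(u)v:u\in E\}$. By $(*)$ there is a smooth curve
$g_t\in P_{E_t}$ with $g_0=g$. Being invariant under translation by $E_t$,
it satisfies
$$
g_t(u+w)=g_t(w-t\phi(u)v).
$$
Differentiating $j$ times at $t=0$, we find in $P$ a polynomial of the form
$$
(-1)^j\phi(u)^j\,\partial_v^jg(w)
+(\mbox{terms of degree less than $j$ in $u$}).
$$
The powers $\phi^j$ span the $(j+1)$-dimensional space of forms of degree
$j$ on $E$. Hence, as $\phi$ and $v$ vary, the leading terms above span a
space of dimension $(j+1)h_j(g)$. So the $j$-th quotient of the filtration
of $P$ by the degree in $u$ has at least this dimension. Now sum over
$j$.\qed

\begin{proposition}\po\label{estimate}
Let $W$ be a complex vector space of dimension $m\leq 11$ with a
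nondegenerate symmetric bilinear form. Let $S\colon V\times V\to W$ be a
symmetric bilinear map whose values span $W$. Assume that $S$ is
\emph{flat}, that is,
$$
\<S(X,Y),S(Z,T)\>=\<S(X,T),S(Z,Y)\>\;\;\mbox{for all}\;\;X,Y,Z,T\in V.
$$
Then the kernel $\N(S)=\{a\in V:S(a,V)=0\}$ has codimension at most $m$.
\end{proposition}

\proof The form $q(X,Y,Z,T)=\<S(X,Y),S(Z,T)\>$ is symmetric in its four
arguments. For $a\in V$ set $q_a=q(a,\cdot\,,\cdot\,,\cdot)$ and
$g_a(Z)=q_a(Z,Z,Z)$. Since $S$ spans the nondegenerate space $W$, we have
$g_a=0$ if and only if $a\in\N(S)$.

Suppose that the conclusion fails. Then $m\geq 1$, and there is a subspace
$V_0\subset V$ of dimension $m+1$ with $V_0\cap\N(S)=0$. The space of cubics
$P=\{g_a:a\in V_0\}$ has dimension $m+1\leq 12$. Let $\Lambda$ be the set of
nonzero $\lambda\in V^*$ such that
$\lambda\otimes\lambda\otimes\lambda=q_a$ for some $a\in V$.
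\vspace{1ex}

\noindent\emph{Step 1. Every plane $E$ has $P_E\neq 0$.} Let $X,Y$ span
$E$. By the symmetry of $q$, the symplectic form
$$
((\xi,\eta),(\xi',\eta'))\mapsto\<\xi,\eta'\>-\<\eta,\xi'\>
$$
of $W\oplus W$ vanishes on the image of the map
$a\mapsto(S(a,X),S(a,Y))$. That image therefore has dimension at most $m$,
and the map kills some $0\neq a\in V_0$. Then $0\neq g_a\in P_E$.
\vspace{1ex}

\noindent\emph{Step 2. If $E$ is regular for $P$, then some
$\lambda\in\Lambda$ vanishes on $E$.} Take $0\neq g_a\in P_E$. Lemma
\ref{count} gives
$$
12\geq\dim P\geq 1+2+3h_2(g_a)+4,
$$
so $h_2(g_a)=1$. This means that all the linear forms $q_a(X,Y,\cdot)$ are
multiples of a single $\lambda\neq 0$. By symmetry, $q_a$ vanishes whenever
one of its arguments lies in $\ker\lambda$. After rescaling $\lambda$ we
have $q_a=\lambda\otimes\lambda\otimes\lambda$, and $g_a\in P_E$ gives
$\lambda(E)=0$.
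\vspace{1ex}

\noindent\emph{Step 3. Given a finite set $\Lambda_0\subset\Lambda$, there
are six elements of $\Lambda$ whose squares are linearly independent and
none of which is proportional to an element of $\Lambda_0$.} Let $Q$ be the
span of the quadrics $\lambda^2$, where $\lambda\in\Lambda$ is not
proportional to any element of $\Lambda_0$. Choose a plane $E$ that is
regular for both $P$ and $Q$ and is not contained in the kernel of any
element of $\Lambda_0$. This is possible because each condition is open and
dense. The form $\lambda$ given by Step 2 satisfies $\lambda^2\in Q_E$, and
Lemma \ref{count} yields $\dim Q\geq 1+2+3=6$.
\vspace{1ex}

\noindent\emph{Step 4. Conclusion.} For each $\lambda\in\Lambda$ choose
$a,Z\in V$ with $q_a=\lambda\otimes\lambda\otimes\lambda$ and
$\lambda(Z)=1$, and set $\xi_\lambda=S(a,Z)$. Then
$\<\xi_\lambda,S(X,X)\>=\lambda(X)^2$, so forms with independent squares
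give independent vectors $\xi_\lambda$. Suppose that $\mu\in\Lambda$ is not
proportional to $\lambda$, and let $b,Z'$ be the vectors chosen for $\mu$.
Both sides of
$$
\lambda(b)\,\lambda\otimes\lambda=\mu(a)\,\mu\otimes\mu
$$
are equal to $q(a,b,\cdot\,,\cdot)$, which must therefore vanish. Hence
$$
\<\xi_\lambda,\xi_\mu\>=q(a,Z,b,Z')=0.
$$
Apply Step 3 with $\Lambda_0=\emptyset$ to get $\lambda_1,\dots,\lambda_6$,
and then with $\Lambda_0=\{\lambda_1,\dots,\lambda_6\}$ to get
$\mu_1,\dots,\mu_6$. The $\xi_{\lambda_j}$ and the $\xi_{\mu_k}$ span two
mutually orthogonal subspaces of $W$ of dimension six. Since $W$ is
nondegenerate, $m\geq 12$, a contradiction.\qed

\noindent\emph{Proof of Theorem \ref{main}:} Fix $x\in M^{2n}$ and let $V$
be again the space of vectors of type $(1,0)$. Let
$\Sa\subset N_fM(x)^\C$ be the span of $\a(V,V)$, and set
$L=\Sa\cap\Sa^\perp$. As $L$ is isotropic, it is orthogonal to $\bar L$ for
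the Hermitian product $\<\xi,\bar\eta\>$. Hence
$$
N_fM(x)^\C=L\oplus\bar L\oplus U^\C\;\;\mbox{and}\;\;L^\perp=L\oplus U^\C,
$$
where $U$ is the real subspace with $U^\C=(L\oplus\bar L)^\perp$. From
$L\subset\Sa\subset L^\perp$ we obtain $\Sa=L\oplus W$ with
$W=\Sa\cap U^\C$. The space $W$ is nondegenerate, being a complement to the
radical $L$ of $\Sa$.

The restriction $S$ of $\a_U$ to $V\times V$ is the $W$-component of
$\a|_{V\times V}$, so its values span $W$. It is flat by \eqref{gauss},
because the $L$-component does not contribute to inner products in $\Sa$.
Moreover, $\N(S)=K(U)$ by \eqref{pluri}. Proposition \ref{estimate} gives
$$
\codim_VK(U)\leq\dim W\leq\dim U,
$$
and thus $U=0$ by \eqref{hyp2}. We conclude that $p=2\dim L$ is even and that
$\Sa=L$ at every point.

It follows that $\La=f_*V\oplus\Sa$ is an isotropic subspace of
$\C^{2n+p}$ of half the dimension, so $\La=\La^\perp$. We claim that it does
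not depend on $x$. Take local holomorphic coordinates and denote complex
partial derivatives by subscripts. Since $M^{2n}$ is Kaehler,
$\nabla_{\partial_j}\partial_k$ has type $(1,0)$ and
$\nabla_{\partial_j}\partial_{\bar k}=0$. Together with \eqref{pluri}, this
gives
$$
\La=\spa\{f_j,f_{jk}\}\;\;\mbox{and}\;\;f_{j\bar k}=0.
$$
Thus $\La$ is a smooth vector bundle, and to see that it is constant it
suffices to check that $f_{jkl}\in\La=\La^\perp$. Differentiating
$\<f_{jk},f_r\>=0$ and $\<f_{jk},f_{rs}\>=0$, we obtain
$$
\<f_{jkl},f_r\>=-\<f_{jk},f_{lr}\>=0\;\;\mbox{and}\;\;
\<f_{jkl},f_{rs}\>=-\<f_{lrs},f_{jk}\>.
$$
The last equation shows that $\<f_{jkl},f_{rs}\>$ is symmetric in $l,r,s$ as
well as in $j,k,l$, and hence in all five indices. The same equation then
says that it equals its own negative. Since $M^{2n}$ is connected, the claim
follows.

Define $\tilde J$ on $\C^{2n+p}=\La\oplus\bar\La$ as multiplication by $i$
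on $\La$ and by $-i$ on $\bar\La$. This is a real operator, and it is
orthogonal because $\La$ is isotropic. Finally, $f_*V\subset\La$ means that
$f_*J=\tilde Jf_*$.\qed

\section{A counterexample}

This section proves Theorem \ref{sharp} and is not needed for the results
above. We realize the flat form of Stanley's quartic \cite{St} as the second
fundamental form of a submanifold. As in \cite{DG}, the submanifold is the
real part of a holomorphic map.

For a complex vector space $H$, endow $H\oplus H^*$ with the bilinear form
$\<(h,\theta),(k,\sigma)\>=\theta(k)+\sigma(h)$. Fix a Hermitian product on
$H$ and let $h^*\in H^*$ be the functional dual to $h$. Then $H\oplus H^*$
is the complexification of the Euclidean space $\{(h,h^*):h\in H\}$.

Let $\Ra_j$ be the space of complex forms of degree $j$ in three variables.
The spaces $V=\Ra_1\oplus\Ra_3^*$ and $W=\Ra_2\oplus\Ra_2^*$ have dimensions
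$13$ and $12$. Define a symmetric bilinear map $S\colon V\times V\to W$ by
$$
S((u,c),(v,d))=\big(uv,\;c(v\,\cdot)+d(u\,\cdot)\big).
$$
Its values span $W$. For $a_j=(u_j,c_j)$, the form
$q(a_1,a_2,a_3,a_4)=\<S(a_1,a_2),S(a_3,a_4)\>$ equals
$$
c_1(u_2u_3u_4)+c_2(u_1u_3u_4)+c_3(u_1u_2u_4)+c_4(u_1u_2u_3),
$$
and so it is symmetric.
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{sharp}:} Regard $(V\oplus V^*)\oplus W$
as the complexification of $\R^{26}\oplus\R^{12}$ in the way just described.
Consider the holomorphic immersion of $V$ into this space given by
$$
F(z)=\Big(z,\;-\tfrac16\,q(z,z,z,\cdot),\;\tfrac12\,S(z,z)\Big).
$$
Since $dF_z(a)=(a,-\frac12q(z,z,a,\cdot),S(z,a))$, we have
$$
\<dF_z(a),dF_z(b)\>=-q(z,z,a,b)+q(z,a,z,b)=0.
$$
Therefore $f=F+\bar F\colon V\to\R^{38}$ satisfies $\<f_j,f_k\>=0$, and
$\<f_j,f_{\bar k}\>=\partial_j\partial_{\bar k}\|F\|^2$ is positive
definite. Thus $f$ is an immersion that induces a Kaehler metric. At $z=0$
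the complexified normal space is $W$, and
$\a|_{V\times V}=S$ while $\a(V,\bar V)=0$.

We verify \eqref{hyp2} at $z=0$. A nonzero normal subspace has the form
$U=\{(\omega,\omega^*):\omega\in U_0\}$ for a real subspace
$U_0\subset\Ra_2$. Let $\Omega$ be the complex span of $U_0$ and
$r=\dim\Omega$, so that $\dim U\leq 2r$. If $(u,c)\in K(U)$, then
$$
\omega^*(uv)+c(v\omega)+d(u\omega)=0
$$
for all $\omega\in U_0$ and $(v,d)\in V$. Taking $v=0$ gives $u=0$. Then $c$
vanishes on the span $\Ra_1\Omega$ of the products $v\omega$. Hence
$$
\codim_VK(U)\geq 3+\dim\Ra_1\Omega,
$$
and it suffices to show that $\dim\Ra_1\Omega\geq 2r-2$. If $\Omega=\Ra_2$,
both sides are $10$. Otherwise, choose independent $u,v\in\Ra_1$ with
$u\Ra_1\not\subset\Omega$. Then $u\Omega\cap v\Omega$ is a proper subspace of
the three-dimensional space $uv\Ra_1$, and therefore
$\dim(u\Omega+v\Omega)\geq 2r-2$.

The inequality in \eqref{hyp2} is an open condition on the pair $(x,U)$, and
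Grassmannians are compact. Thus \eqref{hyp} holds on a ball $M^{26}$ centered
at $0\in V$. Its case $s=1$ prevents any open subset of the ball from being
mapped into a hyperplane.

Finally, suppose that $f_*J=\tilde Jf_*$ on some open subset. Since $f$ is
polynomial, this holds on all of $V$. Then the vectors $f_j(0)$ and
$f_{jk}(0)$ lie in the $i$-eigenspace of $\tilde J$, which has dimension
$19$. But they span $V\oplus W$, which has dimension $25$.\qed

\begin{thebibliography}{99}

\bibitem{dCD} M. do Carmo and M. Dajczer, \emph{Conformal rigidity},
Amer. J. Math. {\bf 109} (1987), 963--985.

\bibitem{CCD} A. de Carvalho, S. Chion and M. Dajczer, \emph{Holomorphicity
of real Kaehler submanifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
{\bf 24} (2023), 821--837; arXiv:1909.09989.

\bibitem{CG} A. de Carvalho and F. Guimar\~aes, \emph{Real K\"ahler
submanifolds in codimension $6$}, arXiv:1905.03805.

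\bibitem{CD1} S. Chion and M. Dajczer, \emph{Real Kaehler submanifolds in
codimension up to four}, Rev. Mat. Iberoam. {\bf 39} (2023), 2331--2348.

\bibitem{CD2} S. Chion and M. Dajczer, \emph{The second fundamental form of
the real Kaehler submanifolds}, arXiv:2302.12038.

\bibitem{DF} M. Dajczer and L. Florit, \emph{A counterexample to a conjecture
on flat bilinear forms}, Proc. Amer. Math. Soc. {\bf 132} (2004), 3703--3704.

\bibitem{DG} M. Dajczer and D. Gromoll, \emph{Real Kaehler submanifolds and
uniqueness of the Gauss map}, J. Differential Geom. {\bf 22} (1985), 13--28.

\bibitem{DR} M. Dajczer and L. Rodr\'{\i}guez, \emph{Rigidity of real Kaehler
submanifolds}, Duke Math. J. {\bf 53} (1986), 211--220.

\bibitem{FHZ} L. Florit, W. S. Hui and F. Zheng, \emph{On real K\"ahler
Euclidean submanifolds with non-negative Ricci curvature}, J. Eur. Math. Soc.
{\bf 7} (2005), 1--11.

\bibitem{Gr} M. Green, \emph{Restrictions of linear series to hyperplanes,
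and some results of Macaulay and Gotzmann}, Lecture Notes in Math.
{\bf 1389}, Springer, 1989, 76--86.

\bibitem{MZ} J. Migliore and F. Zanello, \emph{Stanley's nonunimodal
Gorenstein $h$-vector is optimal}, Proc. Amer. Math. Soc. {\bf 145} (2017),
1--9; arXiv:1512.01433.

\bibitem{Mo} J. D. Moore, \emph{Submanifolds of constant positive
curvature I}, Duke Math. J. {\bf 44} (1977), 449--484.

\bibitem{No} K. Nomizu, \emph{Uniqueness of the normal connections and
congruence of isometric immersions}, T\^ohoku Math. J. {\bf 28} (1976),
613--617.

\bibitem{St} R. Stanley, \emph{Hilbert functions of graded algebras},
Adv. Math. {\bf 28} (1978), 57--83.

\bibitem{YZ} J. Yan and F. Zheng, \emph{An extension theorem for real
K\"ahler submanifolds in codimension $4$}, Michigan Math. J. {\bf 62} (2013),
421--441.

\end{thebibliography}

\end{document}
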